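\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[numbers]{natbib}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\title{The Exact Price of Algorithmic Collusion Without Threats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arunachaleswaran, Collina, Kannan, Roth and Ziani showed that if one seller prices with a no-regret algorithm and a rival approximately optimizes against it, then both earn a constant fraction of the monopoly profit. The constants they prove are below one percent, while their computations suggest a price near $2/e$. How high do prices really go? Does the effect survive outside a duopoly with fixed demand?

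We answer both questions exactly, in the limit of a fine price grid and a long horizon. Take any demand curve, with monopoly profit $M$. Against \emph{every} no-regret learner, the attainable pairs of learner and optimizer payoffs are exactly the nonnegative pairs with $U_l\le M$ and $U_o\le U_l\ln(M/U_l)$, and fixed price distributions attain all of them. Thus every near-optimal response, with or without threats, gives each seller $M/e$. With $n$ sellers, any no-regret learner forms a Nash equilibrium in algorithm space with $n-1$ fixed price distributions, in which every seller earns $Me^{1-n}$. This is optimal, and we find all equilibrium payoffs of such markets. These results hold for Bertrand competition and for logit competition with growing price sensitivity. We also solve the Stackelberg stage game in closed form on every grid of $k\ge20$ prices, which settles the open problem and the conjecture of Arunachaleswaran et al.
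\end{abstract}

\section{Introduction}

Suppose that two sellers offer the same good, and that the first hands its pricing to a no-regret learning algorithm. This looks like a competitive thing to do: the algorithm merely tries to do as well as the best fixed price in hindsight. Yet Arunachaleswaran et al.~\cite{ackrz} showed that it leads to supra-competitive prices. If the second seller does even as well as it would by pricing uniformly at random, both sellers earn a constant fraction of the monopoly profit. The second seller need not react to the first at all, so no threat is involved.

Whether this matters to buyers depends on the constant. With the monopoly profit normalized to $1$, the proofs in~\cite{ackrz} give the second seller $6/625$ in the Bertrand model and $1/128$ in the logit model. They give the learner $c^2/8$ when the second seller earns $c$. The same paper reports computations, on grids of $k\le 200$ prices, in which the best fixed price distribution gives each seller about $(k-1)/(ek)$ and results in a price above $2/3$. It leaves open both a proof for all $k$ and a closed form for that distribution.

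These computations do not say what happens when the second seller may use an arbitrary algorithm. In general games, a no-regret learner can be exploited well beyond what any fixed distribution achieves~\cite{dss}. Nor do they say what happens when a third seller enters. Two non-responsive sellers cannot punish each other, so one might expect them to undercut each other down to cost.

We show that adaptive algorithms gain nothing, whichever no-regret algorithm they face. We also show that further sellers do not destroy the equilibrium: each additional seller divides the best equilibrium profit per seller by exactly $e$.

\subsection*{Summary of Results}

Let $M$ be the monopoly profit. The first two results hold for every non-increasing demand curve, under Bertrand competition and under logit competition with parameter $\tau\to\infty$. We omit error terms here; the theorems give explicit rates.

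\begin{enumerate}
\item \textbf{Two sellers} (Theorem~\ref{thm:region}, Corollary~\ref{cor:law}). Against every no-regret learner, the set of attainable pairs of learner and optimizer payoffs is
\[
\cR_M=\{(w,c): 0\le w\le M,\ 0\le c\le w\ln(M/w)\}.
\]
Every point is attained by a fixed price distribution. Every near-optimal response gives both sellers $M/e$, so with fixed demand the average price is $2/e$.

\item \textbf{Any number of sellers} (Theorem~\ref{thm:many}). Consider equilibria in algorithm space among $n\ge 3$ sellers, each of whom uses a no-swap-regret algorithm or a fixed price distribution. Their payoff vectors are exactly $(w,\dots,w)$ for $0\le w\le Me^{1-n}$. Positive profit requires exactly one learner, and any no-regret algorithm can fill that role. With fixed demand, the highest equilibrium price is $ne^{1-n}$, which is about $0.74$, $0.41$ and $0.20$ for two, three and four sellers.

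\item \textbf{Every finite grid} (Theorem~\ref{thm:stage}). We give the Stackelberg equilibrium of the Bertrand stage game in closed form for all $k\ge20$, the range assumed in~\cite{ackrz}. The leader's payoff is within $1/k^2$ of $(k-1)/(ek)$, and the price always exceeds $2/3$.

\item \textbf{The original hypothesis} (Theorem~\ref{thm:uniform}). If the optimizer only matches uniformly random pricing, the optimal guarantees in the Bertrand model are $1/8$ for the optimizer and $0.0383\ldots$ for the learner. In the logit model they get at least $1/8$ and $1/40$ for \emph{every} $\tau\ge0$.
\end{enumerate}

\subsection{Related Work}

The closest work after~\cite{ackrz} is that of Collina, Arunachaleswaran and Jagadeesan~\cite{caj}, who study sellers defecting from a repeated-game equilibrium to no-regret play. In the Bertrand model with fixed demand, they show that if a learner earns $w$ then the price is at most $2w+w\ln(1/w)$, up to lower-order terms. For a single rival this gives $U_o\le w+w\ln(1/w)$, which allows $U_o$ to approach $1$ in the absence of other constraints. The exact bound is $w\ln(1/w)$. Its interior maximum is what determines both payoffs at a best response. They also steer a learner to high prices with a perturbed equal-revenue distribution, and our construction adapts that idea. Their duopoly price $(1+\ln2)/2$ corresponds to the boundary point $w=1/2$ of $\cR_1$, at which the rival is not best responding to the learner. Their equilibria for many sellers are enforced by threats.

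Bertrand competition with fixed demand is equivalent to a first-price auction with known, equal values. Xu and Ligett~\cite{xl} characterize optimal commitment in such auctions with continuous bids, so the continuous version of the one-shot Stackelberg problem is theirs. Theorem~\ref{thm:stage} solves the discrete problem, where ties change the optimal distribution. Deng, Schneider and Sivan~\cite{dss} show that no-swap-regret learners hold an optimizer to the Stackelberg value in any game. Rubinstein and Zhao~\cite{rz} show the same for mean-based learners in first-price auctions with known values. Our bound needs no assumption on the learner beyond no regret.

Another line of work studies markets in which \emph{all} sellers have no regret~\cite{np,fln,mljr,nz}. Feldman, Lucier and Nisan~\cite{fln} show, in auction language, that the highest price in a coarse correlated equilibrium is $ne^{1-n}$. We use their technique of turning fixed-price deviations into a tail bound on prices. Theorem~\ref{thm:many} reaches the same constant for a different solution concept: only one seller has no regret, and deviations range over all algorithms, to which the learner reacts. Maiti, Liu, Jamieson and Ratliff~\cite{mljr} allow general demand and construct a coarse correlated equilibrium that gives each duopolist $M/(4e^2)$. Like them, we handle general demand through the running maximum of the profit curve. They also show that two no-swap-regret sellers force competitive Bertrand prices; see also~\cite{hlz}. Theorem~\ref{thm:many}(c) is a quantitative version of that fact, which we need to complete the classification.

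\section{Model}

\subsection{The Single-Stage Pricing Game}

There are $n\ge2$ sellers, who choose prices from $\cP=\{\frac1k,\frac2k,\dots,1\}$, where $k\ge20$. Prices are markups over a common marginal cost. A non-increasing function $D:\cP\to[0,1]$ gives the quantity bought at each price. We write
\[
g(p)=pD(p),\qquad M=\max_{p\in\cP}g(p),
\]
and set $g(p)=0$ for $p\le0$. Since $D$ is non-increasing,
\begin{equation}\label{eq:lip}
g(p')\le g(p)+(p'-p)\qquad\text{whenever }p\le p'.
\end{equation}

\begin{definition}[Pricing Stage Game]
An \emph{allocation rule} $C$ maps each price profile $\mathbf p\in\cP^n$ to nonnegative market shares $C_i(\mathbf p)$ that sum to $1$, and treats the sellers symmetrically. Seller $i$ earns $g(p_i)C_i(\mathbf p)$.
\end{definition}

The model of~\cite{ackrz} has $n=2$ and \emph{fixed demand} $D\equiv1$. With fixed demand, $M=1$ and the average buyer price is the sum of the sellers' payoffs. A \emph{Stackelberg equilibrium} of a two-seller stage game is a price distribution for the leader and a best response for the follower that maximize the leader's payoff among all such pairs.

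\paragraph{Competition Models.}
Under the \emph{Bertrand} rule, the sellers with the lowest price split the market equally. Under the \emph{logit} rule with parameter $\tau\ge0$, the share $C_i$ is proportional to $e^{-\tau p_i}$. We treat both through one property.

\begin{definition}[Sharp Allocation Rule]
Let $\gamma$ be a positive multiple of $1/k$. A rule is \emph{$(\gamma,\beta)$-sharp} if, at every profile, the sellers with $p_i\ge\min_jp_j+\gamma$ have total share at most $\beta$.
\end{definition}

The Bertrand rule is $(1/k,0)$-sharp. The logit rule is $(\gamma,ne^{-\tau\gamma})$-sharp for every $\gamma$. So for $\tau\ge1$ we may take $\gamma\le 1/k+2\ln(n\tau)/\tau$ and $\beta=1/\tau^2$.

\subsection{The Repeated Pricing Game}

The stage game is played for $T$ rounds. In each round the sellers choose price distributions, and prices are drawn from them independently. As in~\cite{ackrz}, an \emph{algorithm} maps the distributions played so far to a distribution for the next round. It is \emph{static} if it outputs the same distribution in every round, whatever the history. A static algorithm cannot encode a threat. We write $U_i$ for seller $i$'s expected payoff \emph{averaged} over the rounds.

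\begin{definition}[Nash Equilibrium in Algorithm Space]
A profile of algorithms is an \emph{$\varepsilon$-Nash equilibrium} if no seller $i$ can raise $U_i$ by more than $\varepsilon$ by switching to any other algorithm.
\end{definition}

\section{Online Learning Preliminaries}

\begin{definition}[Regret]
A seller's \emph{average regret} on a transcript is the most by which it could have raised its average payoff by playing one fixed price, with the others' play held fixed. Its \emph{average swap regret} is the most it could have gained by applying one fixed map $\cP\to\cP$ to its prices. For $\rho>0$, a \emph{$\rho$-learner} is an algorithm whose average regret is at most $\rho$ against all play of the others.
\end{definition}

A no-regret algorithm is a $\rho$-learner with $\rho=o_T(1)$. A no-swap-regret algorithm has the same guarantee for swap regret, and so is also a no-regret algorithm. We denote the learner's payoff by $U_l$. In a duopoly its rival is the \emph{optimizer}, with payoff $U_o$.

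\begin{observation}[\cite{dss,ackrz}]\label{obs:br}
Fix the stage game and a static rival. A no-regret learner puts average weight $o_T(1)$ on prices that are not best responses, since each such price loses a fixed positive amount per round.
\end{observation}

For a $(\gamma,\beta)$-sharp rule and a $\rho$-learner, our errors are measured by
\[
\delta=\gamma+\sqrt{\beta+\rho}.
\]
Thus $\delta=1/k+\sqrt\rho$ for the Bertrand rule, and $\delta=O(1/k+\ln(n\tau)/\tau+\sqrt\rho)$ for the logit rule. All constants in $O(\cdot)$ are absolute.

\section{Results in the Bertrand and Logit Models}

\subsection{Equilibria of the Stage Game}

We start with the open problem of~\cite{ackrz}. This subsection concerns the Bertrand duopoly with fixed demand. Let $N=k-1$, and define $s_1,\dots,s_k$ by
\[
s_N=\frac1{N-1},\qquad s_i+s_{i+1}=\frac2i\quad(1\le i\le N).
\]
Explicitly, $s_i=2\sum_{r=i}^{N-1}\frac{(-1)^{r-i}}{r}+\frac{(-1)^{N-i}}{N-1}$ for $i\le N$. Let $A_j=\sum_{i=j+1}^Ns_i$, and let $d$ be the least index with $A_d\le1$.

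\begin{theorem}\label{thm:stage}
For every $k\ge20$, the leader distribution
\[
\Pr[\text{price}\ge i/k]=\min\{1,s_i/s_d\}\qquad(1\le i\le k)
\]
and the follower price $1-1/k$ form a Stackelberg equilibrium. The follower earns $1/(ks_d)$ and the leader earns
\[
V_k=\frac1k\left(d-\frac{1-A_d}{s_d}\right),\qquad\text{where}\qquad\left|V_k-\frac{k-1}{ek}\right|\le\frac1{k^2}.
\]
In every Stackelberg equilibrium, the follower's payoff is within $1/k$ of $V_k$ and the average price exceeds $2/3$.
\end{theorem}

The proof uses the following estimates, which we check in Appendix~\ref{app:estimates}.

\begin{lemma}\label{lem:estimates}
Let $t=d-(1-A_d)/s_d$.
\begin{enumerate}[(i)]
\item $s_1\ge\dots\ge s_k>0$, and $s_{i+1}\le1/i\le s_i$ for $i\le N$.
\item $7\le d\le N-1$, $\ d-1<t\le d$, and $|t-N/e|\le1/k$.
\item $t+1/s_d>2k/3$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:stage}]
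Multiply all prices and payoffs by $k$. Take any leader distribution, and let $S_i$ be the probability of a price at least $i$. The follower earns $i(S_i+S_{i+1})/2$ at price $i$. Let $b$ be a best response and $v$ its payoff. Then $b\le N$: price $k$ is worse than price $N$ if $S_k>0$, and worse than price $1$ if $S_k=0$.

No price earns the follower more than $v$, so
\[
S_i+S_{i+1}\le v(s_i+s_{i+1})\quad(1\le i\le N),\qquad S_N\le\frac{S_{N-1}+S_N}2\le vs_N.
\]
Split $j+1,\dots,N$ into consecutive pairs, possibly leaving $N$ alone. This gives $\sum_{i=j+1}^NS_i\le vA_j$. The two payoffs add up to the expected lower price, which is $\sum_{i\le b}S_i$. Hence the leader's payoff $u$ satisfies
\begin{equation}\label{eq:lines}
u\le j+v(A_j-1)\qquad(0\le j\le N).
\end{equation}
As a function of $v$, the bound for $j=d-1$ is strictly increasing and the bound for $j=d$ is non-increasing. Both equal $t$ at $v=1/s_d$. Therefore $u\le t$.

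Now take $S_i=\min\{1,s_i/s_d\}$, which defines a distribution by Lemma~\ref{lem:estimates}(i). Each price $i\in\{d,\dots,N\}$ earns the follower $1/s_d$. Each price $i<d$ earns $i\le d-1\le1/s_d$. So $N$ is a best response, and against it the leader earns $d+A_d/s_d-1/s_d=t$. This proves optimality, and Lemma~\ref{lem:estimates}(ii) gives the estimate of $V_k=t/k$.

Finally, any Stackelberg equilibrium has $u=t$, so \eqref{eq:lines} forces $v\ge1/s_d\ge d-1$. If $A_d<1$, it also forces $v\le1/s_d\le d$. If $A_d=1$, then $t=d$, and $j=d+1$ gives $v\le1/s_{d+1}\le d+1$. In both cases $|v-t|\le1$. The price is $t+v>2k/3$ by Lemma~\ref{lem:estimates}(iii).
\end{proof}

\begin{corollary}
Fix $k\ge20$ and any no-regret learner. An optimizer that uses a static algorithm within $o_T(1)$ of the best static algorithm earns $V_k\pm o_T(1)$, and the average price exceeds $2/3$ for all large $T$.
\end{corollary}

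\begin{proof}
Mixing any positive weight on price $1$ into the leader distribution makes $1-1/k$ the unique best response. By Observation~\ref{obs:br}, the optimizer therefore earns at least $V_k-o_T(1)$. Consider a limit point of the optimizer's distribution and the learner's average distribution. The second is a best response to the first, and the first earns at least $V_k$. So every limit point is a Stackelberg equilibrium, and Theorem~\ref{thm:stage} applies.
\end{proof}

\subsection{Results for the Repeated Game}

We now allow any demand curve and any $(\gamma,\beta)$-sharp rule. For $0\le w\le H\le1$, let $h_H(w)=w\ln(H/w)$, with $h_H(0)=0$. This function is maximized at $H/e$ and has second derivative at most $-1$, so
\begin{equation}\label{eq:concave}
h_H(w)\le\frac He-\frac12\Big(w-\frac He\Big)^2 .
\end{equation}

\paragraph{Reduction to $\beta=0$.}
Theorems~\ref{thm:region} and~\ref{thm:many} below are trivial if $\delta>1/10$, so assume otherwise. Change the rule by giving nothing to sellers with $p_i\ge\min_jp_j+\gamma$ and rescaling the other shares. Transcripts do not change, and each payoff moves by at most $\beta$. Regrets and gains from deviating move by at most $2\beta$. It therefore suffices to treat $\beta=0$, as we do in all the lemmas and proofs of this subsection. Thus \emph{a seller whose price is at least $\gamma$ above another's sells nothing.}

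\subsubsection{Playing Against a Learner in a Residual Market}

We prove two lemmas in a form that serves any number of sellers. Divide the learner's rivals into a possibly empty set $B$ of static \emph{background} sellers and a nonempty set $I$. Let $U_I=\sum_{i\in I}U_i$. Let $Z$ be the lowest background price in a round, with $Z=\infty$ if $B=\emptyset$, and put
\[
f(p)=g(p)\Pr[Z\ge p+\gamma],\qquad f^+(p)=g(p)\Pr[Z>p-\gamma].
\]
These are lower and upper bounds on the profit that the background leaves at price $p$. By \eqref{eq:lip},
\begin{equation}\label{eq:shift}
f(p)\le f^+(p)\le f(p-2\gamma)+2\gamma,\qquad f(p)\le f(p-1/k)+1/k .
\end{equation}
Let $F(p)=\max_{p'\le p}f(p')$ and $F^+(p)=\max_{p'\le p}f^+(p')$, where $p'$ ranges over multiples of $1/k$. The \emph{residual monopoly profit} is $M_B=F(1-\gamma)$. Note that $M-\gamma\le M_\emptyset\le M$.

The first lemma limits what any algorithms can take from the learner.

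\begin{lemma}\label{lem:upper}
Let the sellers in $I$ use arbitrary algorithms against a $\rho$-learner, and let $w=\min\{M_B,U_l+\rho\}$. Then
\[
U_I\le h_{M_B}(w)+\rho+3\gamma\qquad\text{and}\qquad|U_l-w|\le\rho+3\gamma .
\]
\end{lemma}

\begin{proof}
Draw a uniformly random round, and then draw that round's prices. Since the background is static, $Z$ is independent of the prices outside $B$. Let $Q$ be the lowest price in $I$, and let $p_0\le Q$ be the lowest price outside $B$.

A seller outside $B$ sells only if its price lies in $[p_0,p_0+\gamma)$ and $Z>p_0-\gamma$. Given the prices of these sellers, their combined expected payoff is therefore at most
\[
f^+(p_0)+\gamma\le f(p_0-2\gamma)+3\gamma\le F(Q-\gamma)+3\gamma .
\]
Hence
\begin{equation}\label{eq:total}
U_l+U_I\le\E[F(Q-\gamma)]+3\gamma .
\end{equation}

For $0<y\le M_B$, let $p_y$ be the lowest price with $f(p_y)\ge y$. Then $F(Q-\gamma)\ge y$ exactly when $Q\ge p_y+\gamma$. If this happens and $Z\ge p_y+\gamma$, the fixed price $p_y$ would win the learner the whole market. The regret bound thus gives
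\[
y\,\Pr[F(Q-\gamma)\ge y]\le U_l+\rho .
\]
Since $F(Q-\gamma)\le M_B$,
\[
\E[F(Q-\gamma)]\le\int_0^{M_B}\min\Big\{1,\frac{U_l+\rho}y\Big\}\,dy=w+h_{M_B}(w).
\]
Together with \eqref{eq:total} and $w\le U_l+\rho$, this proves the first claim. The second holds because \eqref{eq:total} also gives $U_l\le M_B+3\gamma$.
\end{proof}

To match this bound, we tilt an equal-revenue distribution so that the learner cannot lower its rivals' payoff without incurring proportional regret.

\begin{definition}[Ladder]\label{def:ladder}
Let $2\gamma\le w\le H\le M_B$. Put $\eta=\sqrt\rho$ and $\sigma(y)=\min\{1,(w/y)^{1-\eta}\}$, with $\sigma(0)=1$. Let $b$ be the lowest price with $f(b)\ge H$, and define
\[
q(y)=\min\{p\in\cP:f^+(p)>y\}-2\gamma\quad(w\le y<H),\qquad q(H)=b+\gamma .
\]
In the \emph{$(w,H)$-ladder}, in every round each seller $i\in I$ independently draws a level $Y_i\in[w,H]$ with $\Pr[Y_i\ge y]=\sigma(y)^{1/|I|}$ for $0\le y\le H$, and posts the price $q(Y_i)$.
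\end{definition}

These are valid prices, because $b\le1-\gamma$ and because $f^+(p)>y$ implies $p>2\gamma$. The map $q$ is non-decreasing, and for every price $p$,
\begin{equation}\label{eq:undercut}
y<\min\{H,F^+(p)\}\quad\Longrightarrow\quad q(y)\le p-2\gamma .
\end{equation}

\begin{lemma}\label{lem:ladder}
If the sellers in $I$ play the $(w,H)$-ladder against any $\rho$-learner, then $U_l=w\pm O(\delta)$ and $U_I=h_H(w)\pm O(\delta)$.
\end{lemma}

\begin{proof}
The lowest level $Y=\min_iY_i$ has tail $\sigma$ on $[0,H]$, and the lowest price in $I$ is $Q=q(Y)$. Put $\kappa=(1-\eta)/\eta$. Integration gives
\begin{equation}\label{eq:partial}
\E[Y\mathbf 1_{Y<y}]=\kappa\,(y\sigma(y)-w)^+\qquad(0\le y\le H).
\end{equation}
Let $a=H\sigma(H)$ and $W=\kappa(a-w)$. Then $\E[Y\mathbf 1_{Y<H}]=W$ and $\E[Y]=W+a$.

Let $u_l(p)$ and $u_I(p)$ be the expected stage payoffs when the learner posts $p$, and let $v=\max_pu_l(p)$. Price $b$ wins the whole market when $Y=H$ and $Z\ge b+\gamma$, so $v\ge f(b)\sigma(H)\ge a$. We claim that for every price $p$,
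\begin{equation}\label{eq:key}
u_I(p)+\kappa\,(v-u_l(p))\ge W-2\gamma .
\end{equation}

Let $y=\min\{H,F^+(p)\}$. Condition on the levels, and suppose that $Y<y$. By \eqref{eq:undercut}, the learner sells nothing. If also $Z>Q+\gamma$, the whole market goes to sellers in $I$ with prices in $[Q,Q+\gamma)$. At each such price, $g$ is at least $g(Q+2\gamma)-2\gamma$ by \eqref{eq:lip}. So the conditional payoff of $I$ is at least $f^+(Q+2\gamma)-2\gamma>Y-2\gamma$. It follows that
\[
u_I(p)\ge\E[Y\mathbf 1_{Y<y}]-2\gamma,\qquad u_l(p)\le f^+(p)\sigma(y).
\]
If $y=H$, the first inequality gives \eqref{eq:key}. If $y<H$, then $f^+(p)\le y$. By \eqref{eq:partial}, the left side of \eqref{eq:key} is then at least
\[
\kappa(y\sigma(y)-w)-2\gamma+\kappa(a-y\sigma(y))=W-2\gamma .
\]
This proves the claim.

All the learner's rivals are static, so the regret bound says that $v-U_l\le\rho$. Averaging \eqref{eq:key} over the learner's play, we get
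\[
U_l\ge a-\rho,\qquad U_I\ge W-2\gamma-\sqrt\rho .
\]
In the other direction, $F(q(y)-\gamma)\le y$ for $y<H$, and $F(q(H)-\gamma)=f(b)\le H+\gamma$ by \eqref{eq:shift}. So \eqref{eq:total} gives $U_l+U_I\le a+W+4\gamma$. Hence $U_l=a\pm O(\delta)$ and $U_I=W\pm O(\delta)$.

It remains to estimate $a$ and $W$. We have $w\le a=w^{1-\eta}H^\eta\le w+\eta$. With $L=\ln(H/w)$, we have $W=\kappa w(e^{\eta L}-1)$ and $\eta L\le e^{\eta L}-1\le\eta L+\eta^2e^L$. Therefore $(1-\eta)h_H(w)\le W\le h_H(w)+\eta$.
\end{proof}

\subsubsection{Every No-Regret Algorithm Offers the Same Payoffs}

Recall that $\cR_M=\{(w,c):0\le w\le M,\ 0\le c\le h_M(w)\}$.

\begin{theorem}\label{thm:region}
Consider a duopoly with any demand curve, any $(\gamma,\beta)$-sharp rule and any $\rho$-learner.
\begin{enumerate}[(a)]
\item For every optimizer algorithm, $(U_l,U_o)$ is within $O(\delta)$ of $\cR_M$.
\item For every point of $\cR_M$, some static algorithm brings $(U_l,U_o)$ within $O(\delta)$ of that point. It depends on the learner only through $\rho$.
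\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Lemma~\ref{lem:upper} with $B=\emptyset$. For (b), note that $\cR_M=M\cdot\cR_1$. So after moving the target $(w,c)$ by $O(\gamma)$, we may assume that it lies in $\cR_{M_\emptyset}$. If $M_\emptyset<2e\gamma$, the target and all payoffs are $O(\gamma)$, and any static algorithm works. Otherwise replace $w$ by $\max\{w,2\gamma\}$. The point stays in the region, because $h_{M_\emptyset}$ increases on $[0,M_\emptyset/e]$. Then $H=we^{c/w}$ lies in $[w,M_\emptyset]$ and satisfies $h_H(w)=c$. Apply Lemma~\ref{lem:ladder}.
\end{proof}

For $0<c\le1/e$, let $\lambda(c)$ be the smaller root of $\lambda\ln(1/\lambda)=c$.

\begin{corollary}\label{cor:law}
In the setting of Theorem~\ref{thm:region}:
\begin{enumerate}[(a)]
\item The optimizer's best payoff is $M/e\pm O(\delta)$, over static algorithms and over all algorithms.
\item If any optimizer algorithm earns at least the best static payoff minus $\varepsilon$, then both sellers earn $M/e\pm O(\sqrt{\varepsilon+\delta})$. With fixed demand, the average price is $2/e\pm O(\sqrt{\varepsilon+\delta})$.
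\item Fix $c\in(0,1/e]$ and let $\delta\to0$. If $U_o\ge cM-o(1)$, then $U_l\ge\lambda(c)M-o(1)$. Against every learner, some static algorithm attains both bounds.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (a) and (b) follow from Theorem~\ref{thm:region} and \eqref{eq:concave}. For (c), $\cR_1$ is compact, and $(\lambda(c),c)$ is its leftmost point of height at least $c$.
\end{proof}

Part (c) replaces the bound $c^2/8$ of~\cite{ackrz} by the optimal one, which behaves like $c/\ln(1/c)$ for small $c$. We can now revisit the main theorem of~\cite{ackrz} under its own hypothesis. The next result, proved in Appendix~\ref{app:logit}, does not need $\tau$ to be large.

\begin{theorem}\label{thm:uniform}
Consider a duopoly with fixed demand, under the Bertrand rule or the logit rule with any $\tau\ge0$. Suppose that the optimizer does at least as well against a no-regret learner as static uniformly random pricing. Then
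\[
U_o\ge\tfrac18-O(1/k)-o_T(1),\qquad U_l\ge\tfrac1{40}-O(1/k)-o_T(1).
\]
Under the Bertrand rule, as $T\to\infty$ and then $k\to\infty$, the best possible guarantees are $1/8$ for the optimizer, $\lambda(1/8)=0.0383\ldots$ for the learner, and $0.1633\ldots$ for the price.
\end{theorem}

\subsubsection{Equilibria Without Threats for Any Number of Sellers}

With several static sellers, each one faces the learner in the residual market left by the others. The two lemmas say that its best payoff there is $M_B/e$. This is enough both to construct equilibria and to classify their payoffs.

\begin{theorem}\label{thm:many}
Consider $n$ sellers, any demand curve and any $(\gamma,\beta)$-sharp rule. Let $J_2=\{M/e\}$, and let $J_n=[0,Me^{1-n}]$ for $n\ge3$.
\begin{enumerate}[(a)]
\item For every $w\in J_n$ and $\rho>0$ there is a price distribution with the following property. If $n-1$ sellers play it statically and the remaining seller is any $\rho$-learner, the profile is an $O(\delta)$-Nash equilibrium in which every seller earns $w\pm O(\delta)$.
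\item In every $\varepsilon$-Nash equilibrium with one $\rho$-learner and $n-1$ static sellers, there is a $w\in J_n$ such that every seller earns $w\pm O(n\sqrt{\varepsilon+\delta})$.
\item If two sellers have average swap regret at most $\rho$, the total profit is $O(\sqrt{\gamma+\beta+\rho})$. In an $\varepsilon$-Nash equilibrium of static sellers only, it is $O(\sqrt{\gamma+\beta+\varepsilon})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $m=n-1$.

(a) Against static rivals, no algorithm beats the best fixed price, so the learner gains at most $\rho$ by deviating. For $n=2$ the rest follows from Theorem~\ref{thm:region}.

Let $n\ge3$. After lowering $w$ by at most $\gamma$, we have $w\le M_\emptyset e^{-m}$. If $w<2\gamma$, let all static sellers post $1/k$. Even after a deviation some seller still posts $1/k$, so every payoff is at most $2\gamma$, and we are done. Otherwise let the static sellers play the $(w,H)$-ladder with empty background and $H=we^m$. Since $h_H(w)=mw$, Lemma~\ref{lem:ladder} and symmetry give every seller $w\pm O(\delta)$.

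Suppose that one static seller deviates to an arbitrary algorithm, and let $B$ consist of the other $m-1\ge1$. We bound $M_B$. Keep $b$ and $\sigma$ from the ladder just defined. Fix a price $p$, and let $y=\min\{H,\max_{p'\le p}g(p')\}$. The event $Z\ge p+\gamma$ requires $p\le b$, and for such $p$ we have $g(p)\le y+\gamma$. By \eqref{eq:undercut}, it also requires all $m-1$ background levels to be at least $y$. As $y\sigma(y)^{(m-1)/m}$ increases in $y$, we obtain
\[
M_B\le H\sigma(H)^{(m-1)/m}+\gamma=we^{1+\eta(m-1)}+\gamma .
\]
By convexity, $w(e^{\eta(m-1)}-1)\le\eta we^{m-1}\le\eta$. Hence $M_B/e\le w+\eta+\gamma$. By Lemma~\ref{lem:upper} and \eqref{eq:concave}, the deviator earns at most $w+O(\delta)$.

(b) Fix a static seller $i$, and let $B$ consist of the other static sellers. By Lemma~\ref{lem:ladder}, seller $i$ can earn $M_B/e-O(\delta)$ by switching to the $(M_B/e,M_B)$-ladder. (If $M_B/e<2\gamma$, any algorithm earns this much.) Lemma~\ref{lem:upper} and \eqref{eq:concave} now give
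\[
\frac{M_B}e-\varepsilon-O(\delta)\le U_i\le\frac{M_B}e-\frac12\Big(U_l-\frac{M_B}e\Big)^2+O(\delta).
\]
So $U_i$ and $U_l$ are both $M_B/e\pm O(\sqrt{\varepsilon+\delta})$. This finishes the case $n=2$. In general, it shows that every payoff is within $O(\sqrt{\varepsilon+\delta})$ of $w'=\min\{M_\emptyset,U_l+\rho\}$.

Apply Lemma~\ref{lem:upper} once more, with empty background and all $m$ static sellers in $I$. It gives $mw'\le h_M(w')+O(n\sqrt{\varepsilon+\delta})$. We may assume $w'>0$. Since $x\ln(x/z)\ge x-z$ for $x,z>0$,
\[
w'-Me^{-m}\le w'\ln\frac{w'}{Me^{-m}}=mw'-h_M(w')\le O(n\sqrt{\varepsilon+\delta}).
\]
Take $w=\min\{w',Me^{-m}\}$.

(c) The first claim is proved in Appendix~\ref{app:swap}, using only the swap regret on the realized transcript. It implies the second: in an $\varepsilon$-Nash equilibrium of static sellers, applying a map to one's prices is a deviation to which nobody reacts, so every seller has average swap regret at most $\varepsilon$.
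\end{proof}

A market of static and no-swap-regret sellers has no learner, one learner, or at least two. Theorem~\ref{thm:many} covers all three cases. As the errors vanish, the equilibrium payoff vectors of such markets are exactly $(w,\dots,w)$ with $w\in J_n\cup\{0\}$.

\section{Discussion and Conclusion}

In the markets studied here, the choice among no-regret algorithms has no effect on the payoffs that a rival can bring about. Buyers facing an optimizing duopolist pay $2/e$ of the monopoly price under fixed demand, whether or not the learner also has no swap regret. Entry reduces the highest equilibrium price quickly, but no fixed number of sellers makes it vanish. A second no-swap-regret seller does.

Our results have three limits. First, the equilibria of Theorem~\ref{thm:many} have an error of order $\gamma$ even as $T\to\infty$, so they become exact only as the grid is refined and the rule becomes sharp. Second, for a fixed finite $\tau$ we do not determine the exact payoff region. The best learner guarantee in Theorem~\ref{thm:uniform} that holds for all $\tau$ lies between $1/40$ and $\lambda(1/8)$. Third, for $n\ge3$ the classification does not cover non-responsive sellers whose distributions change over time.

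\appendix

\section{Deferred Proofs}

\subsection{Proof of Lemma~\ref{lem:estimates}}\label{app:estimates}

(i) Let $\Delta_i=s_i-s_{i+1}$ and $c_i=2/(i(i+1))$. Then $\Delta_{N-1}=0$, and $\Delta_i+\Delta_{i+1}=c_i$ for $i\le N-1$. Since $c_i$ is decreasing, downward induction gives $0\le\Delta_i\le c_i$ for $i\le N-1$. Also $\Delta_N=c_{N-1}>0$ and $s_k=2/N-1/(N-1)>0$. So the sequence is positive and non-increasing, and $s_i+s_{i+1}=2/i$ gives $s_{i+1}\le1/i\le s_i$.

(ii) For $r\ge2$, the power series of the logarithm gives
\[
0\le\ln\frac{r+1}{r-1}-\frac2r\le\frac2{3r(r^2-1)}\le\frac16\left(\frac1{(r-1)^2}-\frac1{(r+1)^2}\right).
\]
Also $0\le s_N-\ln\frac N{N-1}\le\frac1{2(N-1)^2}$. Split $A_j$ into pairs $s_r+s_{r+1}=2/r$ for $r=j+1,j+3,\dots$, possibly leaving $s_N$ alone. The bounds telescope to
\begin{equation}\label{eq:Aj}
-\frac1{6j^2}\le A_j-\ln\frac Nj\le\frac1{2(N-1)^2}\qquad(1\le j\le N).
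\end{equation}
As $N\ge19$, we get $A_6\ge\ln(19/6)-1/216>1$, so $d\ge7$. Also $A_{N-1}=s_N<1$, so $d\le N-1$. From $A_d\le1<A_d+s_d$ we get $d-1<t\le d$.

The number $t$ is the point at which the linear interpolation of $A_{d-1}$ and $A_d$ equals $1$. On $[d-1,d]$, the chord of $\ln(N/x)$ exceeds the function by between $0$ and $1/(8(d-1)^2)$. So \eqref{eq:Aj} gives
\[
-\frac1{6(d-1)^2}\le\ln\frac{et}N\le\frac1{2(N-1)^2}+\frac1{8(d-1)^2}.
\]
The left inequality and $d\ge7$ give $t\ge0.366N$. Hence $d-1\ge t-1\ge0.31N$. Substituting this back yields $|\ln(et/N)|\le2/N^2$. Thus
\[
|t-N/e|\le\frac Ne\big(e^{2/N^2}-1\big)\le\frac{0.75}N\le\frac1k .
\]

(iii) By (i) and (ii), $t+1/s_d\ge t+\lceil t\rceil-1$ and $t\ge(k-1)/e-1/k$. For $k\ge27$, this gives
\[
t+1/s_d-2k/3\ge2(k-1)/e-2/k-1-2k/3 .
\]
The right side exceeds $0.05$ at $k=27$ and increases with $k$. For $21\le k\le26$, the same two inequalities give the following lower bounds, each larger than $2k/3$.
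\[
\begin{array}{c|cccccc}
k&21&22&23&24&25&26\\\hline
t+1/s_d\ge&14.30&14.68&16.04&16.41&16.78&18.15
\end{array}
\]
For $k=20$, we have $A_7=\frac14+\frac15+\dots+\frac19=0.9956\ldots$ and $A_6=2(\frac17+\frac19+\dots+\frac1{17})+\frac1{18}=1.1501\ldots$. So $d=7$, and $t+1/s_7=7+A_7/(A_6-A_7)>13.4>40/3$. \qed

\subsection{Proof of Theorem~\ref{thm:many}(c)}\label{app:swap}

As before, assume $\beta=0$ and $\delta\le1/10$. We use swaps that cap a seller's price, in the spirit of the uniform deviations of Bergemann, Brooks and Morris~\cite{bbm}.

Let $P$ be the lowest price in a uniformly random round, and let $G(p)=\max_{p'\le p}g(p')$. Put $Y=G(P-\gamma)$ and $Y'=G(P-2\gamma)$. By \eqref{eq:lip}, we have $Y-\gamma\le Y'\le Y$, and the total payoff in the round is at most $Y+2\gamma$.

For $0<y\le M$, let $p_y$ be the lowest price with $g(p_y)\ge y$. For each of the two sellers, consider the swap that replaces every price at least $p_y+2\gamma$ by $p_y$. Before the swap, these prices sell only if $P>p_y+\gamma$, which implies $Y\ge y$. After the swap, they earn at least $y$ whenever $P\ge p_y+2\gamma$, that is, whenever $Y'\ge y$. Adding the two swap regret bounds gives
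\[
2y\,\Pr[Y'\ge y]\le\E[Y\mathbf 1_{Y\ge y}]+2\gamma+2\rho .
\]
This also holds trivially for $y>M$. Integrate over $y\in[z,1]$, where $z=\sqrt{4\gamma+2\rho}<1$. Using $Y^2-Y'^2\le2\gamma$, we get
\[
\E[(Y^2-z^2)^+]\le\E[Y(Y-z)^+]+4\gamma+2\rho .
\]
Since $(Y^2-z^2)^+=(Y+z)(Y-z)^+$, this says that $z\,\E[(Y-z)^+]\le z^2$. Hence $\E[Y]\le2z$, and the total profit is at most $2z+2\gamma$. \qed

\section{The Logit Model at Every Temperature}\label{app:logit}

We prove Theorem~\ref{thm:uniform}. Throughout, $n=2$ and demand is fixed. The Bertrand rule and all logit rules have the form $C_1(p,q)=\varphi(q-p)$, where $\varphi$ is non-decreasing with values in $[0,1]$ and $\varphi(x)+\varphi(-x)=1$.

\begin{lemma}\label{lem:uniform}
Under any rule of this form, static uniformly random pricing earns at least $1/8-1/(4k)-o_T(1)$ against any no-regret learner.
\end{lemma}

\begin{proof}
The learner's share at price $p$ is $X(p)=\frac1k\sum_{q\in\cP}\varphi(q-p)$. Symmetry and telescoping give
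\[
X(p)+X(1+1/k-p)=1,\qquad 0\le X(p)-X(p+1/k)\le1/k .
\]
If $p\in\cP$ and $p<1/2$, then $p+1/k\le(1+1/k)/2$, so $X(p+1/k)\ge1/2$. Raising the price from $p$ to $p+1/k$ therefore gains at least $(1/2-p)/k>0$. Hence every best response $b$ is at least $1/2$, and so $X(b)\le1/2+1/(2k)$.

Against $b$, the optimizer has share $s\ge1/2-1/(2k)$. At most $x$ of this share is sold at prices up to $x$. So it earns at least $\int_0^s(s-x)\,dx=s^2/2\ge1/8-1/(4k)$. Observation~\ref{obs:br} completes the proof.
\end{proof}

\begin{lemma}\label{lem:anyrule}
Under any symmetric allocation rule, if a $\rho$-learner has $w=U_l+\rho\le1/2$, then
\[
U_o\le2w+w\ln\frac1{2w}.
\]
\end{lemma}

\begin{proof}
Let $Q$ and $Q'$ be independent draws from the optimizer's time-averaged price distribution, and let $X=\E[C_1(Q,Q')\mid Q]$. The fixed price $Q$ would have earned the learner $QX$, so $QX\le w$.

If a set $S$ of prices has $\Pr[Q\in S]=\alpha$, symmetry gives
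\[
\E[X\mathbf 1_{Q\in S}]\ge\E[C_1(Q,Q')\mathbf 1_{Q,Q'\in S}]=\alpha^2/2 .
\]
This is the easy direction of Border's condition~\cite{border}. Applying it to the event $X<z$, we get $\E[(z-X)^+]\le z\alpha-\alpha^2/2\le z^2/2=\int_0^1(z-x)^+dx$ for all $z\in[0,1]$.

Define $\psi(x)=3/2-x/(2w)$ on $[0,2w]$ and $\psi(x)=w/x$ on $[2w,1]$. Then $\psi(x)\ge\min\{1,w/x\}$, so $Q\le\psi(X)$. Also $\psi$ is convex and decreasing, so it is a constant plus a nonnegative mixture of the functions $(z-x)^+$. Therefore
\[
U_o\le\E[Q]\le\E[\psi(X)]\le\int_0^1\psi(x)\,dx=2w+w\ln\frac1{2w}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Lemma~\ref{lem:uniform} gives the bound on $U_o$. The function $2w+w\ln(1/(2w))$ has derivative at least $1$ on $(0,1/2]$, and at $w=1/40$ it equals $(2+\ln20)/40<1/8$. So Lemma~\ref{lem:anyrule} gives the bound on $U_l$.

Under the Bertrand rule, price $p$ earns $p(1-p+1/(2k))$ against uniform pricing. Every best response is thus within $1/k$ of $1/2$, and uniform pricing earns $1/8\pm O(1/k)\pm o_T(1)$. Corollary~\ref{cor:law}(c) gives the guarantee $\lambda(1/8)$ for the learner, and hence $1/8+\lambda(1/8)$ for the price. Conversely, fix any $c\in(1/8,1/e]$. Some static algorithm has payoffs tending to $(\lambda(c),c)$, and so beats uniform pricing for large $k$ and $T$. Letting $c$ decrease to $1/8$ shows that none of the three constants can be improved.
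\end{proof}

\end{document}
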